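\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{quest}{Question}
\newtheorem*{ex}{Example}
\newtheorem*{notn}{Notation}

\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\ACC}{\mathrm{ACC}^0}
\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title[Perfect matching in planar strips]{Perfect matching in planar strips of constant width characterizes $\AC[2]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
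We prove the conjecture of Hansen, Komarath, Sarma, Skyum and Talebanfard that perfect matching in graphs of constant planar cutwidth, given with their layout, lies in $\AC[2]$. The best previous upper bound was $\NC$. We also show that every language in $\AC[2]$ is a projection of this problem for some constant width. For bipartite graphs given with a bipartition we obtain the bound $\AC$, and for graphs drawn on a cylinder the bound $\ACC$. The upper bounds come from a description of the groups in the semigroup of boundary relations of perfect matchings, which we obtain from the ranks of Pfaffian transfer matrices in characteristic two.
\end{abstract}
\maketitle

\section{Introduction}

Many graph problems can be solved by a finite automaton when the graph is presented as a long strip of constant width. Such a problem lies in $\NC$, and by Barrington's theorem \cite{Bar} it is often complete for this class. Planarity can lower the complexity, sometimes exactly to a familiar subclass of $\NC$. Reachability in grids of constant width captures $\AC$ \cite{BLMS}, and planar circuits of constant width capture $\ACC$ \cite{Hansen}.

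In this paper we consider the perfect matching problem. By a \emph{strip graph} of width $w$ and length $n$ we mean a graph whose vertex set is contained in $\{1,\ldots,n\}\times\{1,\ldots,w\}$, and whose edges are non-crossing straight segments between vertices in equal or consecutive columns. It is encoded by one bit for each possible vertex and each possible edge. Graphs of constant planar cutwidth can be put in this form without affecting the existence of a perfect matching, and it is customary to assume that the input is so given \cite{HKSST,OT}.

Hansen, Komarath, Sarma, Skyum and Talebanfard \cite{HKSST} studied this problem through a finite monoid of relations. For bipartite graphs they obtained the upper bound $\ACC$. For general graphs they proved hardness for $\mathrm{AND}\circ\mathrm{OR}\circ\mathrm{XOR}\circ\AC$, but the upper bound remained $\NC$. They conjectured that the general problem is in $\AC[2]$ and the bipartite problem in $\AC$. Our first result is the following.

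\begin{thm}\label{thm: main1}
For every $w$, the perfect matching problem for strip graphs of width $w$ is in $\AC[2]$. For bipartite strip graphs of width $w$, given with a bipartition, it is in $\AC$.
\end{thm}

Ojha and Tewari \cite{OT} announced a refutation of both conjectures, so we explain how their paper relates to ours. They give an explicit reduction from parity to the bipartite problem, with no bipartition supplied. This reduction is correct, and it shows that the second half of Theorem \ref{thm: main1} needs its hypothesis. They also assert that $\MOD_q$ reduces to the problem for some odd prime $q$, and conclude that it is not in $\AC[2]$. Theorem \ref{thm: main1} shows that this second assertion is false.

The class $\AC[2]$ is the exact answer, even under the weakest of the usual reductions.

\begin{thm}\label{thm: main2}
Every language in $\AC[2]$ is, for some constant $w$, a polynomial size projection of the perfect matching problem for strip graphs of width $w$.
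\end{thm}

The main step is to show that every group in the monoid of planar matching relations is an elementary abelian $2$-group (Theorem \ref{thm: groups}). The idea is that the rank of a generic transfer matrix counts disjoint alternating paths running across the strip. Within a group this rank can be held at its minimum. A group element is then determined by how it permutes these paths and by which of them it switches, and in the plane it cannot permute them. The same argument puts perfect matching on a cylinder of constant circumference in $\ACC$. It also extends the theorem of Gurjar, Korwar, Messner, Straub and Thierauf \cite{GKMST}, that perfect matching has no planarizing gadget, to signals encoded on any number of edges.

The plan of the paper is as follows. In \S\ref{tiles} we define tiles and their relations, and state the theorem on groups. In \S\ref{Pfaffian} we compute the rank of a transfer matrix, and in \S\ref{semigroup} we use this to prove the theorem on groups. In \S\ref{upper} we deduce Theorem \ref{thm: main1} and the results on cylinders and gadgets. Theorem \ref{thm: main2} is proved in \S\ref{simulation}.

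We use the following conventions. We write $[n]$ for $\{1,\ldots,n\}$ and $\sd$ for symmetric difference. Relations and maps are composed from left to right. A \emph{group in} a semigroup is a subsemigroup that is a group. The class $\AC[q]$ consists of the languages with circuits of constant depth and polynomial size over AND, OR, NOT and $\MOD_q$ gates of unbounded fan-in, and $\ACC$ is the union of these classes. In a \emph{projection}, each bit of the new instance is a constant, an input bit, or a negated input bit.

\section{Tiles}\label{tiles}

In this section we describe the pieces into which a strip is cut. Our relations are a version of those in \cite{HKSST}, with cuts made through edges. Graphs may have parallel edges but no loops.

\begin{defn}
A \emph{tile} of type $(a,b)$ is a finite graph with $a$ vertices designated as \emph{left terminals}, numbered by $[a]$, and $b$ further vertices designated as \emph{right terminals}, numbered by $[b]$. The remaining vertices are \emph{inner}. Each terminal is either isolated or lies on exactly one edge, whose other end is inner. We write $H\subseteq G$ if $H$ is obtained from $G$ by deleting edges.
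\end{defn}

\begin{defn}
Let $G$ and $G'$ have types $(a,b)$ and $(b,c)$. Their \emph{product} $G\star G'$, of type $(a,c)$, is formed from their disjoint union as follows. For each $j\in[b]$, if right terminal $j$ of $G$ and left terminal $j$ of $G'$ both have a neighbour, we join these neighbours by an edge. We then delete the right terminals of $G$ and the left terminals of $G'$. The new edges form the \emph{cut} between $G$ and $G'$.
\end{defn}

The product is associative. We regard an edge of the cut as made of two halves, one in each factor.

\begin{defn}
A \emph{matching} of a tile $G$ is a set of pairwise disjoint edges covering every inner vertex. Its \emph{left state} and \emph{right state} are the sets of numbers of the left and right terminals that it covers. The \emph{relation} of $G$ is
\[
R(G)=\{(x,y) \mid \text{some matching of $G$ has left state $x$ and right state $y$}\}.
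\]
\end{defn}

A matching of $G\star G'$ is the same thing as a matching of $G$ and a matching of $G'$ such that the right state of the first is the left state of the second. We call this common state the \emph{state at the cut}. Hence
\begin{equation}\label{eq: hom}
R(G\star G')=R(G)R(G').
\end{equation}
Also $H\subseteq G$ implies $R(H)\subseteq R(G)$.

\begin{defn}
A tile is \emph{planar} if it can be drawn without crossings in a rectangle, with the left and right terminals on the left and right sides, in order from top to bottom. A tile of type $(w,w)$ is \emph{cylindrical} if it can be drawn without crossings in $[0,1]\times(\mathbb{R}/w\mathbb{Z})$, with left terminal $j$ at $(0,j)$ and right terminal $j$ at $(1,j)$.

A tile is \emph{bicoloured} if its inner vertices are properly coloured black and white in such a way that the neighbour of right terminal $j$ is black exactly when $j$ is odd, and the neighbour of left terminal $j$ is white exactly when $j$ is odd. These conditions apply only to terminals that have a neighbour.
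\end{defn}

Each of these three properties is preserved by products.

\begin{ex}
For a side with one terminal we write the states as $0$ and $1$. The \emph{wire} is the path with two inner vertices from a left terminal to a right terminal. Its relation is the identity. The \emph{inverter} is the path with one inner vertex. Its relation is $\{(0,1),(1,0)\}$. Placing wires and inverters in parallel, we obtain a group $\mathbb{Z}_2^w$ of relations of planar tiles of type $(w,w)$.
\end{ex}

We regard $\mathbb{Z}_2\wr\mathbb{Z}_m$ as the group of maps $s\mapsto\sigma(s)\sd c$ on subsets of $[m]$, where $\sigma$ is a cyclic shift of $[m]$ and $c\subseteq[m]$. For $m=0$ this is the trivial group.

\begin{thm}\label{thm: groups}
Let $\cS$ be a set of tiles of type $(w,w)$ that is closed under products, and let $\cG$ be a group in the finite semigroup $R(\cS)$.
\begin{enumerate}
\item If the tiles in $\cS$ are planar, then $\cG\cong\mathbb{Z}_2^k$ for some $k\le w$.
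\item If they are planar and bicoloured, then $\cG$ is trivial.
\item If they are cylindrical, then $\cG$ is a quotient of a subgroup of $\mathbb{Z}_2\wr\mathbb{Z}_m$ for some $m\le w$.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{semigroup}.

\section{Pfaffians and channels}\label{Pfaffian}

In this section we attach a matrix to a tile and give a combinatorial formula for its rank. No planarity is assumed. We work in characteristic two, so Pfaffians and determinants carry no signs.

\begin{defn}
Give each edge $\epsilon$ of a tile $G$ an indeterminate $z_\epsilon$ over $\mathbb{F}_2$. The \emph{transfer matrix} $T(G)$ has entries
\[
T(G)_{x,y}=\sum_M\prod_{\epsilon\in M}z_\epsilon,
\]
where $M$ runs over the matchings of $G$ with left state $x$ and right state $y$. We denote its rank over the field of rational functions by $\rho(G)$.
\end{defn}

Distinct matchings give distinct monomials, so $T(G)_{x,y}\ne0$ if and only if $(x,y)\in R(G)$. If $H\subseteq G$, then $T(H)$ arises from $T(G)$ by setting some indeterminates to zero, so $\rho(H)\le\rho(G)$.

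In a product of transfer matrices we always use disjoint sets of indeterminates for the factors. Then $T(G)T(G')$ is $T(G\star G')$ with the indeterminate of each edge of the cut replaced by the product of those of its halves. The new weights are still algebraically independent. Thus
\begin{equation}\label{eq: rank}
\rho(G\star G')=\operatorname{rank}\big(T(G)T(G')\big)\le\min\big(\rho(G),\rho(G')\big),
\end{equation}
and similarly for more factors.

\begin{defn}
A \emph{crossing path} is a path from a left terminal to a right terminal. A \emph{channel of order $m$} in $G$ is a tile $\Gamma\subseteq G$ whose components are $m$ crossing paths, some single edges, and some isolated terminals.
\end{defn}

\begin{rem}\label{rem: paths}
Suppose that a component of a tile is a path with terminals at both ends. A matching uses alternate edges of this path. There are exactly two possibilities, they are complementary, and any one edge distinguishes them. Passing from one to the other is called \emph{switching} the path. A component consisting of a single edge belongs to every matching.

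In particular, a channel of order $m$ has exactly $2^m$ matchings. They have distinct left states and distinct right states, so the channel has $\rho=2^m$.
\end{rem}

The next proposition combines two known ideas. It is known that matchgate matrices have rank a power of two (see \cite{Chen}). The link between non-principal minors of the Tutte matrix and systems of paths and edges is due to Cunningham and Geelen \cite{CG}. We give a full proof of the statement we need, using Tucker's principal pivot \cite{Tucker}.

\begin{prop}\label{prop: rank}
If a tile $G$ has a matching, then $\rho(G)=2^m$, where $m$ is the largest order of a channel in $G$.
\end{prop}

\begin{proof}
By Remark \ref{rem: paths}, a channel of order $m$ gives $\rho(G)\ge2^m$. It therefore suffices to find $r$ such that $\rho(G)=2^r$ and $G$ has a channel of order $r$.

Let $V$ be the vertex set and $I$ the set of inner vertices. Let $K$ be the $V\times V$ matrix in which $K_{uv}$ is the sum of the $z_\epsilon$ over the edges joining $u$ and $v$. It is alternating, that is, symmetric with zero diagonal. Write $K[X,Y]$ for the submatrix with rows $X$ and columns $Y$, and $K[S]$ for $K[S,S]$. Identifying states with sets of terminals, we have $T(G)_{x,y}=\Pf K[I\cup x\cup y]$.

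Let $U\supseteq I$ be the set of vertices covered by some matching. Then $A=K[U]$ is invertible. Listing $U$ first, write
\[
K=\begin{pmatrix}A&B\\B^T&D\end{pmatrix},\qquad
K'=\begin{pmatrix}A^{-1}&A^{-1}B\\B^TA^{-1}&D+B^TA^{-1}B\end{pmatrix}.
\]
The matrix $K'$ is again alternating. In the matrix $(\mathrm{Id}\mid K)$, exchange the two columns indexed by $u$ for every $u\in U$, and multiply on the left by
$\left(\begin{smallmatrix}A^{-1}&0\\B^TA^{-1}&\mathrm{Id}\end{smallmatrix}\right)$.
The result is $(\mathrm{Id}\mid K')$. Comparing maximal minors gives, for $|X|=|Y|$,
\begin{equation}\label{eq: pivot}
\det A\cdot\det K'[X,Y]=\det K\big[(U\setminus Y)\cup(X\setminus U),\ (U\setminus X)\cup(Y\setminus U)\big].
\end{equation}
Taking $X=Y=S$ and extracting square roots, we get $\Pf A\cdot\Pf K'[S]=\Pf K[S\sd U]$. So $T(G)$ agrees with the matrix $(\Pf K'[x\cup y])_{x,y}$ up to a nonzero scalar and permutations of the rows and of the columns.

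To find the rank of this matrix, take commuting variables $\theta_v$ with $\theta_v^2=0$, one for each terminal, and put $\theta_S=\prod_{v\in S}\theta_v$. Then
\[
\sum_{x,y}\Pf K'[x\cup y]\,\theta_x\theta_y=\prod_{\{u,v\}}(1+K'_{uv}\theta_u\theta_v)=\alpha\beta\gamma,
\]
where $\alpha$, $\beta$ and $\gamma$ collect the pairs of terminals that are left--left, left--right and right--right, respectively. The element $\alpha$ is a unit in the algebra generated by the left variables, and $\gamma$ is a unit in the algebra generated by the right variables. Multiplication by them acts on the matrix of coefficients by invertible row and column operations. Hence $\rho(G)$ is the rank of the matrix of coefficients of
\[
\beta=\sum_{|x|=|y|}\det K'[x,y]\,\theta_x\theta_y .
\]
This matrix is the direct sum of the exterior powers of the block of $K'$ whose rows are the left terminals and whose columns are the right terminals. If that block has rank $r$, then $\rho(G)=\sum_j\binom rj=2^r$.

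Choose a set $X$ of $r$ left terminals and a set $Y$ of $r$ right terminals with $\det K'[X,Y]\ne0$. By (\ref{eq: pivot}) we have $\det K[P,Q]\ne0$ for sets $P$ and $Q$ with
\[
P\setminus Q=X,\qquad Q\setminus P=Y,\qquad P\cap Q\supseteq I.
\]
A nonzero term of this determinant is a bijection $P\to Q$ that moves each vertex along an edge. It splits $P\cup Q$ into $r$ paths from $X$ to $Y$ and some cycles of length at least two.

The terms with a cycle of length at least three cancel in pairs. To see this, order the vertices, and reverse the cycle through the least vertex that lies on such a cycle. So some nonzero term has only cycles of length two. Its paths, together with one edge for each of its cycles, form a channel of order $r$.
\end{proof}

\section{The matching semigroup}\label{semigroup}

In this section we prove Theorem \ref{thm: groups}. We fix $\cS$ and $\cG$ as in its statement, and let $e$ be the identity of $\cG$. If $e$ is the empty relation then $\cG$ is trivial. So we assume that $e$, and hence every element of $\cG$, is nonempty.

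Among the tiles in $\cS$ whose relation lies in $\cG$, choose one with $\rho$ as small as possible. By Proposition \ref{prop: rank} this minimum is $2^m$ for some $m\le w$. A suitable power $E$ of the chosen tile has $R(E)=e$. By (\ref{eq: rank}) and minimality,
\begin{equation}\label{eq: min}
\rho(E)=\rho(E\star E)=\rho(E\star G\star E)=2^m
\end{equation}
for all $G\in\cS$ with $R(G)\in\cG$.

\begin{notn}
By (\ref{eq: min}) there is a channel $\Gamma$ of order $m$ in $E\star E\star E\star E$. Cutting it, we write
\[
\Gamma=\Gamma_1\star\Gamma_2\star\Gamma_3\star\Gamma_4,\qquad \Gamma_i\subseteq E,\qquad H=\Gamma_2\star\Gamma_3 .
\]
The cut between $\Gamma_2$ and $\Gamma_3$ is the \emph{middle cut}. Let $P_1,\ldots,P_m$ be the crossing paths of $\Gamma$, in the order of their left terminals. Fix a matching $M_\emptyset$ of $\Gamma$. For $s\subseteq[m]$, let $M_s$ be obtained from it by switching the paths $P_k$ with $k\in s$. Let $x_s$ be the state of $M_s$ at the middle cut, and let $\cX$ be the set of these states.
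\end{notn}

Every $P_k$ meets the middle cut, so the $2^m$ states $x_s$ are distinct. Our aim is to show that $\cG$ can be read off from its behaviour on $\cX$. The paths $P_k$ may meet a cut several times, and the first lemma limits how far they can double back.

\begin{lem}\label{lem: middle}
Each of $\Gamma_2$, $\Gamma_3$ and $H$ has exactly $m$ components that are crossing paths, one in each $P_k$. Let $Q_k\subseteq P_k$ be the one in $H$. If a matching of $H$ agrees with $M_s$ on $Q_1,\ldots,Q_m$, then its state at the middle cut is $x_s$.
\end{lem}

\begin{proof}
The components of these three tiles are single edges, isolated terminals, and pieces of the $P_k$ with terminals at both ends. Each $P_k$ contributes at least one crossing path to each tile. If there were more than $m$ in all, then keeping alternate edges of the other pieces would give a channel of order greater than $m$ in $E$ or in $E\star E$. This contradicts (\ref{eq: min}), and the first assertion follows.

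Suppose that a piece of $P_k$ in $H$ meets the middle cut and has both ends at left terminals. Follow it from each end until it first reaches the middle cut. This gives two different crossing paths of $\Gamma_2$ in $P_k$, which is impossible. The same argument with $\Gamma_3$ excludes a piece with both ends at right terminals. So every edge of the middle cut of $H$ lies on some $Q_k$ or is a component by itself. The last assertion now follows from Remark \ref{rem: paths}.
\end{proof}

\begin{lem}\label{lem: action}
For every $g\in\cG$ there are a permutation $\sigma$ of $[m]$ and a set $c\subseteq[m]$ such that
\[
(x_s,\,x_{\sigma(s)\sd c})\in g\qquad\text{for all } s\subseteq[m].
\]
If the tiles in $\cS$ are planar, we may take $\sigma$ to be the identity. If they are cylindrical, we may take it to be a cyclic shift.
\end{lem}

\begin{proof}
Choose $G\in\cS$ with $R(G)=g$, and put
\[
Z=H\star E\star G\star E\star H .
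\]
Since $H\star E\supseteq\Gamma_2\star\Gamma_3\star\Gamma_4$, we have $\rho(H\star E)\ge\rho(\Gamma)=2^m=\rho(E)$. So $T(H)T(E)$ has the same row space as $T(E)$, and $T(E)=C\,T(H)T(E)$ for some matrix $C$. In the same way $E\star H\supseteq\Gamma_1\star\Gamma_2\star\Gamma_3$ gives $T(E)=T(E)T(H)\,C'$ for the second copies of $E$ and $H$. Therefore
\[
\rho(Z)\ge\rho(E\star G\star E)=2^m .
\]

By Proposition \ref{prop: rank}, $Z$ has a channel of order at least $m$. Each of its crossing paths contains a crossing path of each copy of $H$. A crossing path of $H$ is an entire component of $H$, so it is one of the $Q_k$. Hence the channel has order exactly $m$, and each of its paths contains exactly one $Q_k$ from each copy of $H$. Number the paths $P'_1,\ldots,P'_m$ so that $P'_k$ contains $Q_k$ in the first copy, and let $Q_{\sigma(k)}$ be the path that it contains in the second.

Let $M'_\emptyset$ be the matching of this channel that agrees with $M_\emptyset$ on $Q_1,\ldots,Q_m$ in the first copy. In the second copy it agrees on these paths with $M_c$ for some $c$. Let $M'_s$ be obtained by switching the $P'_k$ with $k\in s$. By Lemma \ref{lem: middle}, the states of $M'_s$ at the middle cuts of the two copies of $H$ are $x_s$ and $x_{\sigma(s)\sd c}$. The part of $M'_s$ between these cuts is a matching of
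\[
\Gamma_3\star E\star G\star E\star\Gamma_2\ \subseteq\ E\star E\star G\star E\star E ,
\]
and the tile on the right has relation $g$. This proves the first assertion.

The path $P'_k$ starts at the left end of $Q_k$ and finishes at the right end of $Q_{\sigma(k)}$. Disjoint crossing paths in a planar tile have their left ends and their right ends in the same order. Applying this to $\Gamma$, $H$ and $Z$ gives $\sigma=\mathrm{id}$. In a cylindrical tile the ends have the same cyclic order, so $\sigma$ is a cyclic shift.
\end{proof}

\begin{lem}\label{lem: through}
For every $(u,v)\in e$ there is $s\subseteq[m]$ with $(u,x_s)\in e$ and $(x_s,v)\in e$.
\end{lem}

\begin{proof}
Put $T=T(E)$. We first show that $T[\cX,\cX]$ is invertible.

Let $y_t$ be the state of $M_t$ at the cut between $\Gamma_3$ and $\Gamma_4$. Then $(x_s,y_s)\in R(\Gamma_3)$. Conversely, suppose that a matching of $\Gamma_3$ has states $x_s$ and $y_t$. On the crossing path of $\Gamma_3$ contained in $P_k$, it agrees with $M_s$ at the first edge and with $M_t$ at the last. By Remark \ref{rem: paths}, $k$ belongs to both of $s$ and $t$ or to neither. Hence $s=t$.

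So the matrix $(T(\Gamma_3)_{x_s,y_t})_{s,t}$ is diagonal and invertible. Since $\Gamma_3\subseteq E$, the rows of $T$ indexed by $\cX$ are linearly independent. The same argument with $\Gamma_2$ shows that the columns indexed by $\cX$ are linearly independent. As $T$ has rank $2^m=|\cX|$, these rows span its row space. The columns therefore remain independent when restricted to these rows, and $T[\cX,\cX]$ is invertible.

Now let $(u,v)\in e$. Since $e=e^n$ for all $n\ge1$, there are arbitrarily long walks from $u$ to $v$ in $e$, and a long one repeats an intermediate state $x$. The relation $e$ is transitive, so it contains $(u,x)$, $(x,x)$ and $(x,v)$. If $x\in\cX$, we are done.

Otherwise, consider the principal submatrix of $T$ on $\cX\cup\{x\}$. Its determinant is zero, because its size exceeds the rank of $T$. The permutations that fix $x$ contribute $T_{x,x}\det T[\cX,\cX]\ne0$. So some permutation that moves $x$ contributes a nonzero term. Its cycle through $x$ is a closed walk in $e$ that visits some $x_s$. By transitivity, $e$ contains $(u,x_s)$ and $(x_s,v)$.
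\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: groups}]
In cases (1) and (2), let $W\cong\mathbb{Z}_2^m$ be the group of maps $s\mapsto s\sd c$. In case (3), let $W=\mathbb{Z}_2\wr\mathbb{Z}_m$. Put
\[
\Pi=\{(\pi,g)\in W\times\cG \mid (x_s,x_{\pi(s)})\in g\text{ for all } s\subseteq[m]\}.
\]
This set is closed under multiplication, and by Lemma \ref{lem: action} it projects onto $\cG$. It is therefore a subgroup of the finite group $W\times\cG$.

We claim that its projection to $W$ is injective. Suppose that $(\mathrm{id},g)\in\Pi$, and let $(u,v)\in e$. With $s$ as in Lemma \ref{lem: through}, we have $(u,x_s)\in e$, $(x_s,x_s)\in g$ and $(x_s,v)\in e$. So $(u,v)\in ege=g$. Thus $e\subseteq g$, and multiplying repeatedly by $g$ gives
\[
e\subseteq g\subseteq g^2\subseteq\cdots\subseteq g^{|\cG|}=e .
\]
Hence $g=e$, as claimed. It follows that $\cG$ is a quotient of a subgroup of $W$, which proves (1) and (3).

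For (2), let $\varphi(x)$ be the number of odd elements of a state $x$ minus the number of even elements. For a bicoloured tile $G$, let $d(G)$ be the number of black vertices minus the number of white vertices. Counting the vertices covered by a matching gives
\[
\varphi(y)-\varphi(x)=d(G)\qquad\text{for all }(x,y)\in R(G).
\]
If $R(G)\in\cG$, then some power of $G$ has relation $e$. Since $e$ contains a pair $(x,x)$, we get $d(G)=0$. So $\varphi(x)=\varphi(y)$ for every pair $(x,y)$ in an element of $\cG$.

In particular, $\varphi(x_s)$ is the value of $\varphi$ on the left state of $M_s$. Switching $P_k$ adds or removes one element of this left state, and these elements are different for different $k$. Hence $\varphi(x_s)=\varphi(x_\emptyset)+\sum_{k\in s}\varepsilon_k$ with $\varepsilon_k=\pm1$. This function attains its minimum at a unique set $s_0$. Every $(\pi,g)\in\Pi$ therefore has $\pi(s_0)=s_0$, and so $\pi=\mathrm{id}$. Thus $\Pi$ and $\cG$ are trivial.
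\end{proof}

\section{Circuits for perfect matching}\label{upper}

In this section we draw the consequences of Theorem \ref{thm: groups}. We rely on the following theorem of Barrington and Th\'erien \cite{BT}; see also \cite{Str}.

\begin{thm}\label{thm: BT}
Let $L$ be the inverse image of a subset of a finite monoid $\mathcal M$ under a morphism $\Sigma^*\to\mathcal M$, where $\Sigma$ is a finite alphabet. If every group in $\mathcal M$ is trivial, then $L\in\AC$. If every group in $\mathcal M$ is solvable and has order dividing a power of $q$, then $L\in\AC[q]$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
Let $G$ be a strip graph of width $w$ and length $n$, and cut it along the vertical lines halfway between consecutive columns. Each line meets at most $w^2$ edges, at distinct points, and we number these edges from top to bottom. After adding isolated terminals, we obtain planar tiles $G_1,\ldots,G_n$ of type $(w^2,w^2)$, one for each column. By (\ref{eq: hom}), $G$ has a perfect matching if and only if
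\[
(\emptyset,\emptyset)\in R(G_1)R(G_2)\cdots R(G_n).
\]
Each $R(G_i)$ depends on a bounded number of input bits. That the input describes a strip graph is also a conjunction of conditions on boundedly many bits.

The relations of all planar tiles of type $(w^2,w^2)$ form a finite monoid, whose identity is given by parallel wires. By Theorem \ref{thm: groups}(1) its groups are abelian $2$-groups. Theorem \ref{thm: BT} gives the first assertion.

Suppose now that a bipartition into black and white vertices is given. At each cut, give the $j$th edge from the top the number $2j-1$ if its left end is black, and $2j$ otherwise. Adding isolated terminals for the unused numbers, we obtain planar bicoloured tiles of type $(2w^2,2w^2)$. The second assertion follows in the same way from Theorem \ref{thm: groups}(2).
\end{proof}

For graphs on a cylinder we take the input to be the sequence of tiles.

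\begin{cor}\label{cor: cylinder}
Let $\Sigma$ be a finite set of cylindrical tiles of type $(w,w)$. The set of words $G_1\cdots G_n\in\Sigma^*$ for which the inner vertices of $G_1\star\cdots\star G_n$ induce a graph with a perfect matching is in $\AC[2\cdot w!]\subseteq\ACC$. For $w=6$ and a suitable $\Sigma$, it is not in $\AC[p]$ for any prime $p$.
\end{cor}

\begin{proof}
The group $\mathbb{Z}_2\wr\mathbb{Z}_m$ is solvable, and for $m\le w$ its order divides a power of $2\cdot w!$. So the upper bound follows from Theorems \ref{thm: groups}(3) and \ref{thm: BT}.

For the last assertion, take four tiles: $w$ parallel wires, $w$ wires that rotate the terminals by one step, and two tiles with relations $\{(\emptyset,\{1\})\}$ and $\{(\{1\},\emptyset)\}$. Each of the last two has a single inner vertex, joined to one terminal. Using them as the first and last letters, we can test whether the number of rotations in between is divisible by $w$. By the theorem of Razborov and Smolensky \cite{Raz,Smo}, $\MOD_q\notin\AC[p]$ for distinct primes $p$ and $q$. Taking $w=6$ completes the proof.
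\end{proof}

We next consider crossings. The gadgets excluded in \cite{GKMST} replace a crossing of two edges. One might hope to do better by encoding each bit on $b$ edges, using disjoint nonempty sets $B_0$ and $B_1$ of subsets of $[b]$. Call a tile of type $(2b,2b)$ a \emph{crossover} for this encoding if, for all $i,j\in\{0,1\}$, every left state in $B_i\times B_j$ is related to at least one right state, and only to right states in $B_j\times B_i$.

\begin{cor}\label{cor: gadget}
If $G$ is a planar tile of type $(w,w)$, then $R(G)^{n+2}=R(G)^n$ for all large $n$. Consequently, no encoding admits a planar crossover.
\end{cor}

\begin{proof}
The large powers of $R(G)$ form a cyclic group, which has order at most two by Theorem \ref{thm: groups}(1). This gives the first assertion.

Two planar crossovers, completed by wires, would give a planar tile $G$ that permutes three encoded bits cyclically. Let $x$ encode $(1,0,0)$. The states related to $x$ by $R(G)^n$ form a nonempty set, and all of them encode the $n$th cyclic shift of $(1,0,0)$. The sets for $n$ and $n+2$ are therefore different, a contradiction.
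\end{proof}

\section{Simulation of $\AC[2]$ circuits}\label{simulation}

In this section we prove Theorem \ref{thm: main2}. Conjunctions and disjunctions are handled in series and in parallel, as in \cite{BLMS}. For parity we carry the answer on two adjacent wires and then use them to block a third.

We write a state as a string of bits, from top to bottom. The \emph{elementary tiles} are the wire, the inverter, and the following planar tiles.
\begin{enumerate}
\item The \emph{source} and the \emph{sink}, of types $(0,1)$ and $(1,0)$. Each has one inner vertex, joined to the terminal, and forces the value $1$. Combined with an inverter, each forces the value $0$.
\item The \emph{triangle}, of type $(1,2)$ or $(2,1)$, as in Fisher's construction \cite{Fisher}. It has three mutually adjacent inner vertices, each joined to one terminal. It allows exactly the assignments in which an odd number of terminals have the value $1$. With an inverter on the lone terminal it becomes a \emph{splitter} or a \emph{merger}, in which the value of the lone terminal is the sum modulo $2$ of the other two.
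\item The \emph{literal tile}, a crossing path with inner vertices $u_1,u_2,u_3,u_4$, in which $u_2u_3$ is labelled by a literal. This edge is deleted when the literal is false. The relation is $\{(0,0),(1,1)\}$ if the literal is true and $\{(0,0)\}$ otherwise.
\item The \emph{blocker}, of type $(3,1)$, with left values $x,c,d$ and right value $x'$. It has two adjacent inner vertices. One is joined to the terminals of $x$ and $c$, and the other to those of $d$ and $x'$. If $c=d=0$, it allows exactly the values with $x=x'$. If $c=d=1$, it allows only $x=x'=0$.
\end{enumerate}

\begin{defn}
A \emph{layer} is an elementary tile with any number of wires placed above and below it. A \emph{program} is a product of layers. Its \emph{length} is the number of layers, and its \emph{width} is the largest number of terminals on a side of a layer. A \emph{valve} for a Boolean function $f$ is a program of type $(1,1)$ whose relation on each input is $\{(0,0),(1,1)\}$ if $f=1$, and $\{(0,0)\}$ if $f=0$.
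\end{defn}

\begin{lem}\label{lem: valve}
Suppose that $f_1,\ldots,f_k$ and their negations have valves of width at most $b$ and length at most $\ell$. Then their conjunction, their disjunction, their sum modulo $2$, and the negations of these three functions have valves of width at most $b+4$ and length $O(k\ell)$.
\end{lem}

\begin{proof}
For the conjunction, take the product of the valves for the $f_i$.

For the disjunction, let the incoming value be $x$, and create a wire of value $0$ below it. Call the two values $(u,v)$. For $i=1,\ldots,k$, split the upper wire in two, pass the lower of the two new wires through the valve for $f_i$, and merge it into the bottom wire. This step can always leave $(u,v)$ unchanged. Its only other possible effect is to complement both values, which it can do exactly when $f_i=1$. At the end, force $u=0$ and output $v$. Since $u+v\equiv x\pmod 2$ throughout, the output is $x$. The value $x=0$ is always allowed, and $x=1$ is allowed exactly when some $f_i=1$. The negations of the conjunction and the disjunction are obtained by De Morgan's laws.

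For the sum, we first build a program $C_i$ of type $(0,2)$ whose only right state is $(f_i,f_i)$. Splitting a wire of value $0$ gives the states $(y,y)$ with $y\in\{0,1\}$. Pass the upper wire through the valve for $f_i$, an inverter, the valve for $\neg f_i$, and a second inverter. This allows precisely $y=f_i$.

Now create two wires of value $0$ below the incoming wire. For $i=1,\ldots,k$, insert $C_i$ between them, and merge each of its outputs into the adjacent one of these two wires. At the end both wires carry $f=f_1+\cdots+f_k \bmod 2$. Feeding them and the incoming wire into a blocker gives a valve for $\neg f$. Inverting both of them first gives a valve for $f$.

In every case at most four wires run alongside a given valve, and the bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
Let $f$ be computed by a circuit of constant depth and polynomial size over AND, OR, NOT and $\MOD_2$. Literal tiles are valves for the variables and their negations. By Lemma \ref{lem: valve} and induction on the depth, $f$ has a valve of constant width and polynomial length. Put a source before it and a sink after it. The result is a graph with some edges labelled by literals, which has a perfect matching exactly on the inputs with $f=1$.

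It remains to draw this as a strip graph. Up to labels, only finitely many layers occur, and each is planar with maximum degree at most three. After scaling, we can draw each of them along the lines of the square grid, so that terminal $j$ lies halfway between two columns at a height depending only on $j$.

Making every grid point on an edge into an inner vertex subdivides that edge. Where necessary, replace one horizontal or vertical unit step by a detour of two steps, one of them diagonal, so that each edge receives an even number of new vertices. There is room for this after a further scaling by a constant. Such a subdivision does not change the relation, and the first edge of the subdivided path is used exactly when the original edge is. We put the label of the original edge, if it has one, on this first edge.

Placing these drawings side by side gives a strip graph of constant width and polynomial length. Each bit of its encoding is a constant or a literal, as required.
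\end{proof}

\section{Concluding remarks and open questions}

Theorems \ref{thm: main1} and \ref{thm: main2} together say that $\AC[2]$ is exactly the class of polynomial size projections of perfect matching in strip graphs of constant width. The example in \S\ref{tiles} shows that the bound $k\le w$ in Theorem \ref{thm: groups}(1) is attained. In that theorem the drawing was used only to restrict the permutation $\sigma$ of Lemma \ref{lem: action}. So the same argument applies to other classes of tiles in which disjoint crossing paths can realize only a restricted group of permutations.

We end with two questions that our method does not answer. With weights on the edges, the relations are replaced by matrices over the tropical semiring, and the semigroup is no longer finite.

\begin{quest}
For fixed $w$, can the minimum weight of a perfect matching in a strip graph of width $w$, with weights given in unary, be computed in $\mathrm{TC}^0$?
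\end{quest}

The width of the graphs in Theorem \ref{thm: main2} grows with the depth of the circuit. For reachability, width corresponds precisely to the levels of the $\AC$ hierarchy \cite{BLMS}.

\begin{quest}
What is the least depth of polynomial size $\AC[2]$ circuits for perfect matching in strip graphs of width $w$?
\end{quest}

\end{document}
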